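\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Effective codescent morphisms of associative algebras]
{Effective codescent morphisms in the category of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the effective codescent morphisms of associative
algebras over a field, thereby solving G. Janelidze's descent problem
for this variety. The criterion is a lifting property for maps of
modules, which takes the place of purity in the theorem of Olivier and
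Joyal--Tierney on commutative rings.
\end{abstract}

\maketitle

\section{Introduction}
A homomorphism of algebras $p:R\rightarrow S$ can be pictured as a map
of noncommutative affine spaces going in the opposite direction
\cite{KR}. An algebra $T$ under $R$ is then a space over the base, and
changing the base means forming the pushout
\[
\xymatrix{
R \ar[r]^{p} \ar[d] & S \ar[d]\\
T \ar[r] & S\ast_{R}T
}
\]
that is, the free product of $S$ and $T$ over $R$. No map in this
square is assumed to have central image. The algebra $S\ast_{R}T$
carries a gluing structure, called a descent datum. One says that $p$
is a codescent morphism if algebras under $R$ and their maps can be
recovered from the associated descent data. It is an effective
codescent morphism if, in addition, every descent datum comes from an
algebra under $R$.

These notions make sense in any variety of universal algebras. For
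commutative rings, both of them single out the pure monomorphisms. This
strengthening of Grothendieck's faithfully flat descent is due to
Olivier \cite{Ol} and to Joyal and Tierney; see \cite{Me1}, \cite{Me2}
and \cite{JT2} for proofs. It led G. Janelidze to pose the problem of
characterizing the effective codescent morphisms of other varieties,
see \cite[Section 1]{SZ}. Solutions have been found by Zangurashvili,
in part with Samsonadze, for groups, loops, quasigroups, ternary rings
and some related structures \cite{Za1}, \cite{Za2}, \cite{Za3},
\cite{SZ}, \cite{Za4}. They rest on the amalgamation property and on
normal forms in amalgamated products. Neither is available for
associative algebras, where the pushout of two injective maps can be
the zero algebra, and we know of no earlier characterization for this
variety. The noncommutative descent theorems of \cite{JT2} and
\cite{Me2} answer a different question, since there the base is changed
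by a tensor product.

We solve the problem for algebras over an arbitrary field. The answer
uses a notion from the model theory of modules \cite{Pr1}, \cite{Pr2}.
Consider statements of the form ``whenever $Ax=0$, the system $Bz=Cx$
has a solution $z$'', where $A,B,C$ are matrices over $R$. Two
$R$-modules are definably equivalent if the same such statements hold
in both. An $R$-linear map is a module over the algebra of triangular
$2\times 2$ matrices over $R$, so one can also speak of definably
equivalent maps. We prove the following.
\\

\textbf{Theorem.} (Theorems 3.2 and 3.5) \emph{Let $p:R\rightarrow S$
be a homomorphism of associative algebras over a field.}

\emph{1. $p$ is a codescent morphism if and only if every $R$-module is
definably equivalent to the restriction of an $S$-module.}

\emph{2. $p$ is an effective codescent morphism if and only if, for
every endomorphism $f$ of an $R$-module $L$, the map
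$f\oplus 0\oplus 1:L^{3}\rightarrow L^{3}$ is definably equivalent to
the restriction of a map between two $S$-modules.}
\\

Thus codescent amounts to lifting modules, and effective codescent to
lifting their maps. This is reminiscent of the lifting criteria of
topological descent theory \cite{RT}, \cite{JS}. In contrast with the
commutative case, the two classes differ: they agree for all $p$ with
domain $R$ exactly when $R$ is von Neumann regular. A faithfully flat
map of commutative algebras remains effective among associative
algebras, whereas a pure one need not even be a codescent morphism.
Moreover, membership in either class is undecidable already for finite
dimensional algebras. The theorem also describes the two classes in the
category of all rings whenever $R$ contains a field. We do not treat
rings which contain no field.

The proof of the second part regards a descent datum on an algebra $U$
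as a rule telling which $R$-linear maps between $U$-modules ought to
descend. We call these maps horizontal. The lifting property provides
them with kernels and cokernels, and this is enough to recover $U$ from
its invariants. For the converse we show that, if the lifting property
fails, then exactness of a certain three-term complex defines a
localization over $S$ which has a descent datum but does not descend.
The outside tools are the theorems of Baur--Monk and Keisler--Shelah,
and the description of ring epimorphisms by Gabriel and de la Pe\~na.

Section 2 collects what we need about descent data and definable
equivalence. The theorem is proved in section 3, and the consequences
just listed are derived in section 4.

\section{Review of descent data and definable equivalence}

We fix a field $k$. An {\bf algebra} is an associative unital
$k$-algebra, possibly zero. Modules are left modules, and $\End$ stands
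for $k$-linear endomorphisms. We also fix an algebra map
$p:R\rightarrow S$.

\subsection{Descent data}
A general reference is \cite{JT1}. An $R$-{\bf ring} is an algebra $F$
together with an algebra map $R\rightarrow F$. We write
$i:S\rightarrow S\ast_{R}F$ and $\iota:F\rightarrow S\ast_{R}F$ for the
canonical maps, and $(s,u)$ for the map out of $S\ast_{R}F$ with
components $s$ and $u$.

A {\bf descent datum} is a coalgebra for the comonad $S\ast_{R}-$ on
$S$-rings. Explicitly, it consists of an $S$-ring
$\sigma:S\rightarrow U$ and an algebra map
$\theta:U\rightarrow S\ast_{R}U$ such that
\begin{equation}
\theta\sigma=i,\qquad (\sigma,1)\theta=1,\qquad
(S\ast_{R}\theta)\theta=(S\ast_{R}\iota)\theta.
\end{equation}
The comparison functor sends an $R$-ring $T$ to $S\ast_{R}T$ with the
descent datum $S\ast_{R}\iota$. The map $p$ is a {\bf codescent
morphism} if this functor is full and faithful, and an {\bf effective
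codescent morphism} if it is an equivalence. The comparison functor has
a right adjoint, which sends $(U,\theta)$ to the $R$-ring of
{\bf invariants}
$$U^{\theta}=\{t\in U\mid \theta(t)=\iota(t)\}.$$
Inspection of the unit shows that $p$ is a codescent morphism if and
only if, for every $R$-ring $T$, the map $T\rightarrow V=S\ast_{R}T$ is
the equalizer of the two canonical maps $V\rightarrow V\ast_{T}V$. Such
a $p$ is effective if and only if the counit
$$\pi:S\ast_{R}U^{\theta}\longrightarrow U$$
is bijective for every descent datum $(U,\theta)$.

Fix a descent datum. For maps of $R$-rings $s:S\rightarrow F$ and
$u:U\rightarrow F$ we put $s\cdot u=(s,u)\theta$. The identities (1)
give
\begin{equation}
(s\cdot u)\sigma=s,\qquad (u\sigma)\cdot u=u,\qquad
s'\cdot(s\cdot u)=s'\cdot u.
\end{equation}
We write $u\approx u'$ if $u'=(u'\sigma)\cdot u$.

\begin{lemma}
(1) The relation $\approx$ is an equivalence relation. For each map of
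$R$-rings $s:S\rightarrow F$, every class contains exactly one $u$ with
$u\sigma=s$.

(2) The relation $\approx$ is preserved by composition with a map of
$R$-rings $F\rightarrow F'$, and reflected if this map is injective.
For maps into a product it can be checked componentwise.

(3) If $u\approx u'$, then $u$ and $u'$ agree on $U^{\theta}$.

(4) $\iota\approx\theta$ as maps $U\rightarrow S\ast_{R}U$.
\end{lemma}
\begin{proof}
Part (1) follows from the identities (2), and part (2) from the formula
$h(s\cdot u)=(hs)\cdot(hu)$. For $t\in U^{\theta}$ we have
$(s\cdot u)(t)=(s,u)\iota(t)=u(t)$, which gives (3). Finally,
$i\cdot\iota=\theta$.
\end{proof}

A $U$-{\bf structure} on an $R$-module $N$ is a map of $R$-rings
$U\rightarrow\End(N)$, and $S$-{\bf structures} are defined in the same
way. We call two $U$-structures {\bf equivalent} if they are related by
$\approx$. By Lemma 2.1(1), a $U$-structure can always be replaced by
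an equivalent one lying over a prescribed $S$-structure. By Lemma
2.1(2), equivalence is preserved by arbitrary direct sums and by
conjugation with $R$-linear isomorphisms. It also passes to $N_{0}$ and
to $N/N_{0}$ whenever $N_{0}$ is a submodule for both structures,
because both then take values in the subalgebra of $\End(N)$ which
stabilizes $N_{0}$.

We shall construct descent data with the help of the next result.

\begin{theorem} \cite[Theorem 1.2]{GP}
Let $V$ be a ring and $\mathcal{A}$ a full subcategory of $V$-modules
closed under isomorphisms, products, direct sums, kernels and
cokernels. Then there is an epimorphism of rings $q:V\rightarrow U$
such that restriction along $q$ is an equivalence from $U$-modules onto
$\mathcal{A}$.
\end{theorem}

In this situation $V$-linear maps between $U$-modules are $U$-linear.
Applying this to multiplication by scalars, we see that $U$ is an
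algebra if $V$ is. Furthermore, an algebra map $V\rightarrow F$ factors
through $q$ as soon as the left $V$-module $F$ lies in $\mathcal{A}$.
Indeed, the right multiplications of $F$ are then $U$-linear, so
$u\mapsto u1_{F}$ is the required algebra map.

\subsection{Definable equivalence}
A {\bf condition} is a triple $(A,B,C)$ of matrices over $R$, of sizes
$l\times n$, $m\times r$ and $m\times n$. An $R$-module $M$
{\bf satisfies} it if for every $x\in M^{n}$ with $Ax=0$ there is
$z\in M^{r}$ with $Bz=Cx$. Conditions express precisely the
implications between positive primitive formulas. Two modules are
{\bf definably equivalent} \cite[2.3]{Pr2}, written $M\sim M'$, if they
satisfy the same conditions. A direct sum satisfies a condition if and
only if every summand does.

By an {\bf amplification} we mean a $k$-linear endofunctor $\Phi$ of
the category of vector spaces with $\Phi(k)\neq 0$. Examples are the
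direct sum $M^{(I)}$ of a nonempty set of copies of $M$, ultrapowers,
and the double dual $M^{\ast\ast}$. An amplification is exact, since
exact sequences of vector spaces split. A nonzero $\lambda\in\Phi(k)$
defines a natural linear injection $M\rightarrow\Phi M$, sending
$x:k\rightarrow M$ to $\Phi(x)(\lambda)$. Hence amplifications are
faithful and closed under composition.

If an algebra acts on $M$, then it acts on $\Phi M$ through the algebra
map $\End(M)\rightarrow\End(\Phi M)$, and $M\rightarrow\Phi M$ is a
module map. We refer to this as the {\bf natural} action. By Lemma
2.1(2), amplifications preserve equivalence of $U$-structures.

The following is a convenient form of standard facts.

\begin{lemma}
For every amplification $\Phi$ we have $\Phi M\sim M$. Conversely, if
$M\sim M'$, then $\Phi M\cong\Phi M'$ for some amplification $\Phi$.
\end{lemma}
\begin{proof}
The module $M$ satisfies $(A,B,C)$ exactly when the map
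$\ker A\rightarrow\coker B$ induced by $C$ is zero. An exact faithful
functor preserves and reflects this property.

Suppose $M\sim M'$. For positive primitive formulas $\varphi$ and
$\psi$, the index of $\varphi\wedge\psi$ in $\varphi$, computed in
$M^{(\mathbb{N})}$, is $1$ if $\varphi$ implies $\psi$ in $M$ and is
infinite otherwise. By the Baur--Monk theorem these indices, with all
infinite values identified, determine the elementary theory of a module
\cite[Section 1]{Zi}. So $M^{(\mathbb{N})}$ and $M'^{(\mathbb{N})}$ are
elementarily equivalent. By the Keisler--Shelah theorem \cite{Sh},
their ultrapowers with respect to a suitable ultrafilter are
isomorphic.
\end{proof}

\begin{lemma}
Let $M_{0}$ be a nonzero $R$-module, $\kappa\geq\dim M_{0}$ an infinite
cardinal and $M=M_{0}^{(\kappa)}$. Then every nonzero
$\End(M)$-module $W$ is, as an $R$-module, definably equivalent to
$M_{0}$.
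\end{lemma}
\begin{proof}
Matrices over $\End(M)$ are the linear maps between finite powers of
$M$. Suppose that $M_{0}$ satisfies $(A,B,C)$. Choose matrices $A'$ and
$B'$ over $\End(M)$ with $AA'A=A$ and $BB'B=B$. The condition says that
\begin{equation}
(1-BB')C(1-A'A)=0.
\end{equation}
If $x\in W^{n}$ and $Ax=0$, it follows that $Cx=B(B'Cx)$. So $W$
satisfies $(A,B,C)$.

Suppose that $M_{0}$ does not satisfy $(A,B,C)$. Then there are linear
maps $x_{0}:k\rightarrow M_{0}^{n}$ and $y_{0}:M_{0}^{m}\rightarrow k$
with $Ax_{0}=0$, $y_{0}B=0$ and $y_{0}Cx_{0}=1$. Take the direct sum of
$\kappa$ copies, and identify the vector spaces $k^{(\kappa)}$ and $M$.
We obtain a column $x$ and a row $y$ over $\End(M)$ with $Ax=0$, $yB=0$
and $yCx=1$. Let $0\neq w\in W$. Then $Axw=0$, while $Bz=Cxw$ would
give $w=yBz=0$. So $W$ does not satisfy $(A,B,C)$.
\end{proof}

Let $R^{\rightarrow}$ be the algebra of lower triangular $2\times 2$
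matrices over $R$. An $R^{\rightarrow}$-module is the same as an
$R$-linear map $N\rightarrow N'$, and we call it an {\bf arrow}.
Everything in this subsection applies to arrows. When an endomorphism
is regarded as an arrow, the identification of its source with its
target is forgotten.

\section{The characterization of effective codescent morphisms}

\begin{defn}
1. An $R$-module is {\bf extendable} if it admits an $S$-structure.

2. An arrow is {\bf extendable} if its source and target admit
$S$-structures for which it is $S$-linear.

3. For an endomorphism $f$ of an $R$-module $L$, we denote by $f^{+}$
the arrow $f\oplus 0\oplus 1:L^{3}\rightarrow L^{3}$.
\end{defn}

Amplifications preserve extendability. By Lemma 2.3, a module or an
arrow is therefore definably equivalent to an extendable one if and
only if some amplification of it is extendable. Given finitely many
modules and arrows with this property, we can amplify successively and
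obtain a single amplification which makes all of them extendable.

\begin{theorem}
The following are equivalent.

(1) $p$ is a codescent morphism.

(2) $S\ast_{R}T\neq 0$ for every nonzero $R$-ring $T$.

(3) Every $R$-module is definably equivalent to an extendable one.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $M_{0}$ be a nonzero
$R$-module. Take $T=\End(M)$ as in Lemma 2.4. Then $S\ast_{R}T$ is a
nonzero $T$-module which is extendable, and it is definably equivalent
to $M_{0}$. This proves (3).

Assume (3). Let $T$ be an $R$-ring and $V=S\ast_{R}T$. Given a
$T$-module $X$, choose $\Phi$ such that $\Phi X$ is extendable. An
$S$-structure and the natural action of $T$ make $\Phi X$ a $V$-module.
So the injection $X\rightarrow\Phi X$ factors through
$X\rightarrow V\otimes_{T}X$, and the latter map is injective. Taking
$X=T$, we may regard $T$ as a subalgebra of $V$.

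Let $v\in V$ have the same image under the two maps
$V\rightarrow V\ast_{T}V$. The algebra maps $a\mapsto(a,0)$ and
$a\mapsto(a,a\otimes 1-1\otimes a)$ from $V$ to the square-zero
extension $V\oplus(V\otimes_{T}V)$ agree on $T$. Hence
$v\otimes 1=1\otimes v$. The class of $v$ is then in the kernel of
$V/T\rightarrow V\otimes_{T}(V/T)$, so $v\in T$. This proves (1).
\end{proof}

Every module is elementarily equivalent to a direct sum of
indecomposable pure-injective modules \cite{Zi}. It is thus enough to
check (3) on the points of the Ziegler spectrum of $R$.

For an $R$-linear map $f:N\rightarrow N'$, let $g_{f}$ be the
automorphism $(n,n')\mapsto(n,n'+fn)$ of $N\oplus N'$.

\begin{defn}
Let $(U,\theta)$ be a descent datum, let $N$ and $N'$ be $U$-modules,
and let $w$ be the direct sum $U$-structure on $N\oplus N'$. An
$R$-linear map $f:N\rightarrow N'$ is {\bf horizontal} if
$g_{f}wg_{f}^{-1}\approx w$.
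\end{defn}

\begin{lemma}
(1) A map between $U$-modules is $U$-linear if and only if it is
horizontal and $S$-linear. Every horizontal map is
$U^{\theta}$-linear.

(2) A horizontal map remains horizontal if the $U$-structures are
replaced by equivalent ones, or if an amplification is applied.

(3) Sums, differences and composites of horizontal maps are horizontal.

(4) Let $h$ be an $R$-linear map between $U$-modules. If $j$ is
$U$-linear and injective, then $h$ is horizontal if and only if $jh$
is. If $e$ is $U$-linear and surjective, then $h$ is horizontal if and
only if $he$ is.
\end{lemma}
\begin{proof}
The structures $w$ and $g_{f}wg_{f}^{-1}$ agree on an element $a\in U$
exactly when $f$ commutes with $a$. So (1) follows from parts (1) and
(3) of Lemma 2.1. Part (2) holds because equivalence is preserved by
direct sums, conjugation and amplification.

(3) The $R$-linear automorphisms which preserve the class of a given
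$U$-structure form a group. Since $g_{f\pm f'}=g_{f}g_{f'}^{\pm 1}$,
sums and differences of horizontal maps are horizontal. Let
$f:N\rightarrow N'$ and $f':N'\rightarrow N''$ be horizontal. The
automorphisms $g=g_{f}\oplus 1$ and $g'=1\oplus g_{f'}$ preserve the
class of the direct sum structure on $N\oplus N'\oplus N''$. So does
$g'gg'^{-1}g^{-1}$, which is the direct sum of $g_{f'f}$ on
$N\oplus N''$ and the identity of $N'$. Restricting to $N\oplus N''$,
we find that $f'f$ is horizontal.

(4) If $h$ is horizontal, so are $jh$ and $he$, by (1) and (3). Let
$h:Z\rightarrow X$ and $j:X\rightarrow Y$, with $jh$ horizontal. The
submodule $Z\oplus X$ of $Z\oplus Y$ is mapped onto itself by $g_{jh}$,
which acts on it as $g_{h}$. So it is a submodule for both $w$ and
$g_{jh}wg_{jh}^{-1}$, and the equivalence of the two restricted
structures says that $h$ is horizontal. For $e:Y\rightarrow X$ and
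$h:X\rightarrow Z$, pass in the same way to the quotient of
$Y\oplus Z$ by the submodule $\ker e\oplus 0$, which is fixed by
$g_{he}$.
\end{proof}

We can now prove the characterization.

\begin{theorem}
The map $p:R\rightarrow S$ is an effective codescent morphism if and
only if it has the following property.

$(\ast)$ For every endomorphism $f$ of an $R$-module, the arrow $f^{+}$
is definably equivalent to an extendable arrow.
\end{theorem}
\begin{proof}
We reduce the two implications to Lemmas 3.6--3.9, which are proved
afterwards. Assume $(\ast)$. For every $R$-module $L$, some
$\Phi(L^{3})$ is extendable, and $\Phi(L^{3})\sim L$. By Theorem 3.2,
$p$ is a codescent morphism. It is effective by Lemma 3.6.

Assume conversely that $p$ is effective. Let $f$ be an endomorphism of
an $R$-module $L$, which we may take to be nonzero. Choose an infinite
cardinal $\kappa\geq\dim L$, and let $h:X\rightarrow Y$ be the direct
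sum of $\kappa$ copies of $f^{+}$. The actions of $R$ on $X$ and $Y$
make
$$E=\{(a,b)\in\End(X)\times\End(Y)\mid ha=bh\}$$
an $R$-ring. Put $\Omega=k^{(\kappa)}$ and $\Lambda=\End(\Omega)$. The
kernel, image and cokernel of $h$ all have dimension $\kappa$. We can
therefore identify each of the vector spaces $X$ and $Y$ with
$\Omega^{2}$ in such a way that $h(x,x')=(0,x)$. Then $E$ consists of
the pairs
$$a=\begin{pmatrix}\lambda_{2}&0\\ \nu&\lambda_{3}\end{pmatrix},\qquad
b=\begin{pmatrix}\lambda_{1}&0\\ \mu&\lambda_{2}\end{pmatrix}$$
with entries in $\Lambda$. In other words, $E$ is the algebra of lower
triangular $3\times 3$ matrices over $\Lambda$ modulo its lower left
corner. An $E$-module $Z$ is thus a complex
$Z_{1}\rightarrow Z_{2}\rightarrow Z_{3}$ of $\Lambda$-modules. We call
$Z$ {\bf acyclic} if
$0\rightarrow Z_{1}\rightarrow Z_{2}\rightarrow Z_{3}\rightarrow 0$ is
exact. Every $\Lambda$-module $W$ gives a map $h_{W}$ of acyclic
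$E$-modules
\[
\xymatrix{
X_{W}: \ar[d]_{h_{W}} & 0 \ar[r] \ar[d] & W \ar[r]^{1} \ar[d]^{1}
& W \ar[d]\\
Y_{W}: & W \ar[r]^{1} & W \ar[r] & 0
}
\]
and $h=h_{\Omega}$.

By Lemma 3.8, there is a map $g$ of $S\ast_{R}E$-modules whose source
and target are acyclic but whose kernel is not. As an arrow of
$R$-modules, $g$ is extendable. By Lemma 3.9, it is definably
equivalent to $f^{+}$.
\end{proof}

\begin{lemma}
Assume $(\ast)$, and let $(U,\theta)$ be a descent datum. Then
$\pi:S\ast_{R}U^{\theta}\rightarrow U$ is bijective.
\end{lemma}
\begin{proof}
Put $T=U^{\theta}$ and $V=S\ast_{R}T$. For a large enough set $I$,
choose a presentation of the left $T$-module $V$ as in the top row of
the diagram
\[
\xymatrix{
T^{(I)} \ar[r]^{a} \ar[d]_{j} & T^{(I)} \ar[r]^{b} \ar[d]_{j}
& V \ar[r] \ar[d]^{\pi} & 0\\
U^{(I)} \ar[r]^{a'} & U^{(I)} \ar[r]^{b'} & U
}
\]
Here $j$ is the inclusion, and $a'$ and $b'$ are the $U$-linear maps
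which make the squares commute.

Let $U$ act on $(S\ast_{R}U)^{(I)}$ by left multiplication through
$\iota$. Then $\iota^{(I)}$ is $U$-linear. The map $\theta^{(I)}$ is
$U$-linear for the structure given by $\theta$, which is an equivalent
one by Lemma 2.1. By Lemma 3.4,
$$\theta^{(I)}-\iota^{(I)}:U^{(I)}\longrightarrow(S\ast_{R}U)^{(I)}$$
is horizontal. Its kernel is $j$. Lemma 3.7 provides an amplification
$\Phi_{1}$ and a $U$-structure on $\Phi_{1}(T^{(I)})$ for which
$\Phi_{1}j$ is horizontal. Since
$\Phi_{1}(j)\Phi_{1}(a)=\Phi_{1}(a')\Phi_{1}(j)$ is horizontal, the
same lemma shows that $\Phi_{1}a$ is horizontal.

Now apply Lemma 3.7 to $\Phi_{1}a$, whose cokernel is $\Phi_{1}b$. We
obtain an amplification $\Phi=\Phi_{2}\Phi_{1}$ and a $U$-structure $u$
on $\Phi V$ for which $\Phi b$ is horizontal. The map $\Phi\pi$ is
horizontal too, because $\Phi(\pi)\Phi(b)=\Phi(b')\Phi(j)$. After
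replacing $u$ by an equivalent structure, we may assume that it
restricts to the natural action of $S$ on $\Phi V$.

The horizontal maps $\Phi j$ and $\Phi b$ are $T$-linear for the
actions obtained by restricting the $U$-structures. They are also
$T$-linear for the natural actions. These two actions of $T$ coincide
on $\Phi(U^{(I)})$. As $\Phi j$ is injective and $\Phi b$ is
surjective, they coincide on $\Phi(T^{(I)})$ and then on $\Phi V$.
Since $S$ and $T$ generate $V$, the natural action of $V$ on $\Phi V$
is $u\pi$. This action is faithful, so $\pi$ is injective.

The map $\Phi\pi$ is horizontal and $S$-linear, hence $U$-linear. For
$x\in U$, it follows that $\Phi$ annihilates the composite
$$V\overset{\pi}{\longrightarrow}U\overset{x}{\longrightarrow}U
\longrightarrow U/\pi(V),$$
in which the middle map is left multiplication. As $\Phi$ is faithful,
the composite is zero. Evaluating it at $1$ gives $x\in\pi(V)$.
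\end{proof}

\begin{lemma}
Assume $(\ast)$, and let $(U,\theta)$ be a descent datum. Let
$f:N\rightarrow N'$ be horizontal, with kernel $j:K\rightarrow N$ and
cokernel $e:N'\rightarrow Q$ in $R$-modules. Then there are an
amplification $\Phi$ and $U$-structures on $\Phi K$ and $\Phi Q$ such
that, for every $U$-module $Z$,

(1) an $R$-linear map $h:Z\rightarrow\Phi K$ is horizontal if and only
if $\Phi(j)h$ is;

(2) an $R$-linear map $h:\Phi Q\rightarrow Z$ is horizontal if and only
if $h\Phi(e)$ is.

In particular, $\Phi j$ and $\Phi e$ are horizontal.
\end{lemma}
\begin{proof}
Let $L=N\oplus N'$, and let $d$ be the endomorphism
$(n,n')\mapsto(0,fn)$ of $L$. By Lemma 3.4, $d^{+}$ is horizontal for
the direct sum structure on $L^{3}$. Its kernel and cokernel are
$$\widehat{K}=K\oplus N'\oplus L,\qquad
\widehat{Q}=N\oplus Q\oplus L.$$
We have seen that $(\ast)$ implies condition (3) of Theorem 3.2. So
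there is an amplification $\Phi$ which makes $d^{+}$, $K$ and $Q$
extendable. Replacing $f$ by $\Phi f$, we drop $\Phi$ from the
notation.

Choose $S$-structures on the source and target of $d^{+}$ for which it
is $S$-linear. Let $H$ and $H'$ denote $L^{3}$ with the $U$-structures
which lie over these and are equivalent to the direct sum structure. By
parts (1) and (2) of Lemma 3.4, $d^{+}:H\rightarrow H'$ is $U$-linear.
Thus $\widehat{K}$ is a $U$-submodule of $H$, and $\widehat{Q}$ is a
quotient $U$-module of $H'$.

Let $\rho:H\rightarrow H$ be the projection onto the summand $N$ of the
first copy of $L$. It is horizontal, being $U$-linear for the direct
sum structure. It restricts to the projection
$\widehat{\rho}:\widehat{K}\rightarrow\widehat{K}$ onto $K$, which is
horizontal by Lemma 3.4(4). Both $K$ and $N'\oplus L$ are extendable,
so $\widehat{K}$ has an $S$-structure for which $\widehat{\rho}$ is
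$S$-linear. Give $\widehat{K}$ the equivalent $U$-structure lying over
it. For this second structure $\widehat{\rho}$ is $U$-linear, so $K$ is
a $U$-submodule. This is the required structure on $K$.

To prove (1), consider $h:Z\rightarrow K$ and the square of inclusions
\[
\xymatrix{
K \ar[r] \ar[d]_{j} & \widehat{K} \ar[d]\\
N \ar[r] & H
}
\]
Each of the three unlabelled maps is injective, and is $U$-linear for
suitable structures in the equivalence classes under consideration. By
parts (2) and (4) of Lemma 3.4, composition with any of them preserves
and reflects horizontality. Hence $h$ is horizontal if and only if $jh$
is.

For (2), let $\rho':H'\rightarrow H'$ be the projection onto the
summand $N'$ of the first copy of $L$. It is horizontal and preserves
the image of $d^{+}$. It induces the projection of $\widehat{Q}$ onto
$Q$, which is horizontal by Lemma 3.4(4). As before, this projection is
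$U$-linear for an equivalent structure on $\widehat{Q}$, and $Q$
becomes a $U$-module. Now apply parts (2) and (4) of Lemma 3.4 to the
surjections $H'\rightarrow\widehat{Q}$, $\widehat{Q}\rightarrow Q$ and
$H'\rightarrow N'$.
\end{proof}

In the last two lemmas we use the notation from the second half of the
proof of Theorem 3.5. A map $g:Z\rightarrow Z'$ of acyclic $E$-modules
has a connecting map
$$\partial:\ker g_{3}\longrightarrow\coker g_{1}.$$
By the snake lemma, $\ker g$ is acyclic if and only if $\partial=0$, if
and only if $\coker g$ is acyclic.

\begin{lemma}
Let $p$ be an effective codescent morphism and $V=S\ast_{R}E$. Then
there is a map between acyclic $V$-modules whose kernel is not acyclic.
\end{lemma}
\begin{proof}
Suppose that there is none. Then the acyclic $V$-modules are closed
under kernels and cokernels, as well as under products and direct sums.
Let $q:V\rightarrow U$ be the epimorphism given by Theorem 2.2, and let
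$\sigma:S\rightarrow U$ and $\tau:E\rightarrow U$ be its components. An
algebra map out of $U$ is determined by its composites with $\sigma$
and $\tau$.

The map $(i,\iota\tau):V\rightarrow S\ast_{R}U$ makes $S\ast_{R}U$ a
left $V$-module. It is acyclic, because its underlying $E$-module is
that of the $U$-module defined by $\iota$. By the remark after Theorem
2.2, there is an algebra map $\theta:U\rightarrow S\ast_{R}U$ with
$$\theta\sigma=i,\qquad\theta\tau=\iota\tau.$$
The composites of $(\sigma,1)\theta$ with $\sigma$ and $\tau$ are
$\sigma$ and $\tau$. Those of $(S\ast_{R}\theta)\theta$ are $i$ and
$\iota\iota\tau$, and so are those of $(S\ast_{R}\iota)\theta$. Hence
$(U,\theta)$ is a descent datum, and $T=U^{\theta}$ contains $\tau(E)$.

If $u,u'$ are maps of $R$-rings out of $U$ with $u\tau=u'\tau$, then
$u'$ and $(u'\sigma)\cdot u$ have the same composites with $\sigma$ and
$\tau$. So $u\approx u'$. It follows that every $E$-linear map between
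$U$-modules is horizontal, and therefore $T$-linear.

By Theorem 3.2 there is an amplification $\Phi$ which makes $X$, $Y$
and $\ker h$ extendable. A choice of $S$-structures turns $\Phi X$ and
$\Phi Y$ into acyclic $V$-modules, that is, into $U$-modules. The
$E$-linear map $\Phi h$ is $T$-linear, so the natural action of $E$ on
$\Phi(\ker h)$ extends to $T$. Being extendable, $\Phi(\ker h)$ is then
a module over $S\ast_{R}T$. Since $p$ is effective,
$\pi:S\ast_{R}T\rightarrow U$ is an isomorphism. Thus the $E$-module
$\Phi(\ker h)$ is the restriction of a $U$-module, and so it is
acyclic. This is a contradiction, as it is the complex
$0\rightarrow 0\rightarrow\Phi\Omega$.
\end{proof}

\begin{lemma}
Let $g:Z\rightarrow Z'$ be a map of acyclic $E$-modules whose kernel is
not acyclic. Then $g\sim f^{+}$ as arrows of $R$-modules.
\end{lemma}
\begin{proof}
We first treat the maps $h_{W}$ with $W\neq 0$. The algebra
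$R^{\rightarrow}$ acts on $X\oplus Y=\Omega^{4}$ through
$\End(X\oplus Y)=M_{4}(\Lambda)$, and the arrow $h_{W}$ is the
restriction to $R^{\rightarrow}$ of the $M_{4}(\Lambda)$-module
$W^{4}$. Lemma 2.4 gives $h_{W}\sim f^{+}$. The same lemma, applied to
the $R$-modules $X$ and $Y$, gives $X_{W}\sim L\sim Y_{W}$.

In the general case we may replace $g$ by $g^{\ast\ast}$. The algebra
$\Lambda$ is von Neumann regular, so all right $\Lambda$-modules are
flat and their duals are injective. Since the double dual is exact, the
sources, kernels and images of the maps $g_{1}$, $g_{3}$ and
$\partial$, as well as $Z'_{1}$, are now double duals. They are
therefore injective $\Lambda$-modules, and all the splittings chosen
below exist.

Write $Z_{2}=Z_{1}\oplus Z_{3}$ and $Z'_{2}=Z'_{1}\oplus Z'_{3}$. Then
$$g_{2}=\begin{pmatrix}g_{1}&c\\0&g_{3}\end{pmatrix},$$
where $c:Z_{3}\rightarrow Z'_{1}$ induces $\partial$. By changing the
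two splittings we can add to $c$ any map of the form
$g_{1}a+bg_{3}$. As $\ker g_{1}$ and $\im g_{3}$ are direct summands,
we can thus add any map with values in $\im g_{1}$ and any map
vanishing on $\ker g_{3}$. Choose decompositions
$$Z_{3}=\ker g_{3}\oplus P,\qquad Z'_{1}=\im g_{1}\oplus P',$$
and identify $P'$ with $\coker g_{1}$. We may then assume that $c$ is
zero on $P$ and is equal to $\partial:\ker g_{3}\rightarrow P'$ on
$\ker g_{3}$.

Finally, write $\ker g_{3}=\ker\partial\oplus W$ and choose a
complement of $\partial W$ in $P'$. Since $\partial\neq 0$, we have
$W\neq 0$. These decompositions, together with complements of
$\ker g_{1}$ and $\im g_{3}$, exhibit $g$ as the direct sum of $h_{W}$
and of arrows
$$G\rightarrow 0,\qquad 0\rightarrow G,\qquad 1:G\rightarrow G,$$
where each $G$ is of the form $X_{W'}$ or $Y_{W'}$. If $G\neq 0$, then
$G\sim L$. By Lemma 2.3, the three arrows are then definably equivalent
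to $L\rightarrow 0$, $0\rightarrow L$ and $1_{L}$, respectively. These
are direct summands of $f^{+}$, so they satisfy every condition which
$f^{+}$ satisfies. As $h_{W}\sim f^{+}$, we conclude that
$g\sim f^{+}$.
\end{proof}

\section{Some consequences of the characterization}

We first determine when the two classes of morphisms agree. The ideal
extension property which appears below also describes codescent in the
varieties studied in \cite{Za1} and \cite{SZ}. Free products over
regular rings go back to Cohn \cite{Co}.

\begin{corollary}
An algebra $R$ is von Neumann regular if and only if every codescent
morphism with domain $R$ is effective. For such an $R$, a map
$p:R\rightarrow S$ is an effective codescent morphism if and only if
$I=p^{-1}(Sp(I)S)$ for every two-sided ideal $I$ of $R$.
\end{corollary}
\begin{proof}
Let $R$ be regular and $p$ a codescent morphism. For any arrow $g$, the
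kernel and image of $g^{\ast\ast}$ are injective $R$-modules. So
$g^{\ast\ast}$ is a direct sum of arrows $K\rightarrow 0$, $1_{N}$ and
$0\rightarrow Q$. An amplification which makes $K$, $N$ and $Q$
extendable makes $g^{\ast\ast}$ extendable. Thus $(\ast)$ holds.

Over a regular algebra the matrices $A'$ and $B'$ in the proof of Lemma
2.4 can be chosen with entries in $R$. A module then satisfies
$(A,B,C)$ exactly when it is annihilated by the entries of the left
side of equation (3). Conversely, being annihilated by a given element
is a condition. So two $R$-modules are definably equivalent if and only
if they have the same annihilator. Theorem 3.2(3) now says that every
ideal $I$ is the annihilator in $R$ of an $S$-module, and this means
that $I=p^{-1}(Sp(I)S)$.

Now let $R$ be arbitrary. The classes of definably equivalent modules
form a set. Choose representatives $M_{\alpha}$ and put
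$S=\prod_{\alpha}\End(M_{\alpha})$. Then $S$ is regular, and
$p:R\rightarrow S$ is a codescent morphism by Theorem 3.2. It remains
to show that the domain of an effective codescent morphism with regular
codomain is regular.

Let $a\in R$, and choose $s\in S$ with $p(a)sp(a)=p(a)$. If
$g:N\rightarrow N'$ is $S$-linear and $gx=ay$, then $gx=ag(sx)$. So
every extendable arrow satisfies
$$gN\cap aN'\subset agN.$$
This is an implication between positive primitive formulas over
$R^{\rightarrow}$. By $(\ast)$ it holds for $f^{+}$, and hence for $f$,
where $f:R\rightarrow R$ is right multiplication by $a$. Therefore
$a\in Ra\cap aR\subset aRa$.
\end{proof}

\begin{example}
Let $R=k^{\rightarrow}$, and let $p:R\rightarrow k\times k\times
M_{2}(k)$ be given by the two diagonal entries and the inclusion. Every
$R$-module is a direct sum of copies of $k\rightarrow 0$,
$0\rightarrow k$ and $1_{k}$, so it is extendable. Thus $p$ is a
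codescent morphism. It is not effective, since its codomain is regular
and its domain is not.
\end{example}

Next we compare our result with commutative descent.

\begin{corollary}
Suppose that $R$ is commutative, $p(R)$ is central in $S$, and $S$ is
faithfully flat over $R$. Then $p$ is an effective codescent morphism
of associative algebras.
\end{corollary}
\begin{proof}
For every arrow $g$, the arrow $S\otimes_{R}g$ is extendable. Matrices
over $R^{\rightarrow}$ act on finite powers of $g$ by $R$-linear maps,
and their action on the powers of $S\otimes_{R}g$ is obtained by
applying $S\otimes_{R}-$. This functor is exact and faithful, so
$S\otimes_{R}g\sim g$ as in Lemma 2.3.
\end{proof}

\begin{example}
Let $S=k[x]/(x^{3})$ and $R=k\oplus kx^{2}$. The inclusion is pure,
because $S=R\oplus kx$ as an $R$-module. Hence it is an effective
codescent morphism of commutative rings. The $R$-module $R$ satisfies
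the condition that every element annihilated by $x^{2}$ is a multiple
of $x^{2}$. If an $S$-module $N$ satisfies it, then $xN\subset x^{2}N$.
This gives $x^{2}N=0$, and then $N=0$. So the inclusion is not a
codescent morphism of associative algebras.
\end{example}

Purity of a map of finite dimensional commutative algebras can be
tested by solving linear equations. No test of this kind can replace
Theorems 3.2 and 3.5. The encoding of finitely presented algebras used
in the next proof follows Neeman, Ranicki and Schofield \cite{NRS}.

\begin{corollary}
Let $k$ be a prime field and $R=k^{\rightarrow}$. There is no algorithm
which decides, given a finite dimensional algebra $S$ and a map
$p:R\rightarrow S$, whether $p$ is an effective codescent morphism. The
same holds for codescent morphisms.
\end{corollary}
\begin{proof}
It is undecidable whether a finitely presented algebra is zero. Indeed,
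let $G$ be a finitely presented group with unsolvable word problem
\cite[Chapter 12]{Ro}. For a word $w$, adjoin to $kG$ two generators
$y,z$ with the relation $y(w-1)z=1$. If $w=1$ in $G$, the result is
zero. Otherwise $w-1$ has infinite rank on the space
$kG^{(\mathbb{N})}$ of countable dimension, so the relation can be
solved in the endomorphisms of this space, and the result is nonzero.

Let $P$ be a finitely presented algebra. After adding generators, we
may assume that it has generators $x_{1},\dots,x_{n}$ and relations of
the form $\sum_{i,j\geq 0}c_{ij}x_{i}x_{j}=0$, where $x_{0}=1$. Let $Q$
be the finite dimensional algebra given by the quiver with arrows
$y_{0},\dots,y_{n}:1\rightarrow 2$ and
$z_{0},\dots,z_{n}:2\rightarrow 3$, with the relations
$z_{0}y_{i}=z_{i}y_{0}$ and $\sum c_{ij}z_{i}y_{j}=0$. Let $D$ be the
path algebra of the subquiver with arrows $y_{0}$ and $z_{0}$. It maps
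to $Q$, and it is the algebra of lower triangular matrices in
$M=M_{3}(k)$. The pushout $F=M\ast_{D}Q$ arises from $Q$ by inverting
the arrows $y_{0}$ and $z_{0}$, so $F\cong M_{3}(P)$. Put
$$S=\begin{pmatrix}Q&0\\ M\otimes_{D}Q&M\end{pmatrix},$$
and let $p$ send the three matrix units of $R$ to the two diagonal
idempotents and to $1\otimes 1$. These data can be computed from the
presentation of $P$.

There is an evident map of $R$-rings
$S\rightarrow F^{\rightarrow}=F\otimes_{k}R$. If $P\neq 0$, then
$F\otimes_{k}-$ is an amplification which makes every arrow extendable.
So $p$ is effective by Theorem 3.5.

An $S$-module consists of a $Q$-module, an $M$-module and a $D$-linear
map from the first to the second. In a module over
$S\ast_{R}M_{2}(k)$ this map is bijective, so both spaces are
$F$-modules. If $P=0$, it follows that $S\ast_{R}M_{2}(k)=0$, and $p$
is not a codescent morphism.
\end{proof}

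\end{document}
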